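\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cF{\mathcal F}
\newcommand\avg[1]{\mathop{\rlap{$\,-$}\!\int}\nolimits_{#1}}

\title[Quasicontinuity: an elementary proof]
{An elementary proof of quasicontinuity for Besov and Triebel--Lizorkin
functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Heikkinen, Koskela and Tuominen: on a
doubling metric measure space, the medians of a Haj\l asz--Besov,
Haj\l asz--Triebel--Lizorkin or Haj\l asz--Sobolev function over shrinking
balls converge quasieverywhere to a quasicontinuous representative. One
argument covers the full range of parameters. It rests on a potential built
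from infima of the gradient over balls, and the only result it quotes is the
$5r$-covering lemma. We also give a short proof of their theorem on
approximation by discrete median convolutions.
\end{abstract}

\maketitle

\section{Introduction}

A function in $W^{1,p}(\R^n)$ has Lebesgue points outside a set of
$p$-capacity zero, and its precise representative is quasicontinuous. The usual
proof approximates the function by smooth ones and controls the error by a
capacitary estimate for the maximal function, see \cite{EG}. Kinnunen and
Latvala \cite{KL} carried this scheme over to a metric space $X$ with a doubling
measure $\mu$ by constructing a discrete maximal operator which is bounded on
the Haj\l asz space $M^{1,p}(X)$, $p>1$.

Heikkinen, Koskela and Tuominen \cite{HKT} extended it to the
Haj\l asz--Besov spaces $N^s_{p,q}(X)$ and the Haj\l asz--Triebel--Lizorkin
spaces $M^s_{p,q}(X)$ of \cite{KYZ}. For small $p$, the members of these spaces
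need not be locally integrable, so averages over a ball $B$ are replaced by the
\emph{$\gamma$-medians}
\[
m_u^\gamma(B)=\inf\big\{a\in\R:\mu(\{x\in B:u(x)>a\})<\gamma\mu(B)\big\},
\qquad 0<\gamma\le1/2.
\]
The purpose of this paper is to prove the two main results of \cite{HKT} by
elementary means. Throughout, $0<p<\infty$, and we are in one of the cases
\begin{itemize}
\item[(A)] $0<s<1$, $0<q<\infty$ and $\cF\in\{N^s_{p,q},M^s_{p,q}\}$;
\item[(B)] $0<s\le1$, $q=\infty$ and $\cF=M^s_{p,\infty}=M^{s,p}$.
\end{itemize}
The homogeneous space is denoted by $\dot\cF$ and the capacity by $C_\cF$.
The first result concerns approximation.

\begin{theorem}[{\cite[Theorem 1.1]{HKT}}]\label{thm:approx}
In case {\rm(A)}, let $u\in\dot\cF(X)$ and $0<\gamma\le1/2$. Then the discrete
$\gamma$-median convolutions of $u$ satisfy
$\|u-u^\gamma_{2^{-i}}\|_{\cF}\to0$ as $i\to\infty$.
\end{theorem}

There are two proofs in \cite{HKT}. One uses a Sobolev--Poincar\'e inequality
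from \cite{GKZ}, chaining and the Fefferman--Stein theorem. The other is simpler,
but requires small spheres in $X$ to be nonempty. We keep the decomposition of
$u-u^\gamma_{2^{-i}}$ used there, and observe that after a regularization of the
gradient it can be estimated by Chebyshev's inequality in every doubling space.
\medskip

The second result is our main concern.

\begin{theorem}[{\cite[Theorem 1.2]{HKT}}]\label{thm:main}
In case {\rm(A)} or {\rm(B)}, let $u\in\dot\cF(X)$. Then $u$ has an
$\cF$-quasicontinuous representative $u^*$, and there is a set $E$ with
$C_\cF(E)=0$ such that
\[
\lim_{r\to0}m_u^\gamma(B(x,r))=u^*(x)
\]
for all $x\in X\setminus E$ and all $0<\gamma\le1/2$.
\end{theorem}

We shall in fact prove the stronger conclusion
\begin{equation}\label{eq:Lp}
\lim_{r\to0}\avg{B(x,r)}|u-u^*(x)|^p\,d\mu=0,\qquad x\in X\setminus E.
\end{equation}

The proof in \cite{HKT} starts from Theorem \ref{thm:approx}, or from a separate
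density theorem in case (B). It then shows that a discrete median maximal
operator is bounded on $\cF$, which in case (A) again requires the
Sobolev--Poincar\'e inequality and maximal theorems. It also needs the
differentiation theorem for medians, a substitute for countable subadditivity of
$C_\cF$, and a localization. Heikkinen \cite{He} follows the same scheme for
gradients in a quasi-Banach function space. For related results, see \cite{BK}
and \cite{Ka} for $M^{s,p}$, and \cite{LYY} for generalized smoothness.

None of these steps occurs in our proof, which does not approximate $u$ at all.
The idea is easiest to see for $M^{1,p}$. If $g$ is a gradient of $u$, put
\[
w(x)=\int_0^1\inf_{B(x,r)}g\;dr.
\]
Moving the centre by $\delta$ is compensated by increasing the radius by
$\delta$. Hence $w$ is lower semicontinuous and $w(x)\le w(y)+d(x,y)g(x)$, so
$w$ is a test function for the capacity, with the same gradient $g$. On the
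other hand, if $w(x)<\infty$, then $u$ converges along points $x_k\to x$ at which
$g$ is almost minimal in $B(x,2^{-k})$. The limit is $u^*(x)$.

Telescoping along points where the gradient is small goes back to Haj\l asz's
proof of the Sobolev embedding \cite{H}. Potentials are the classical test
functions for capacities \cite{AH}. The closest construction that we know in
metric spaces is the linear potential of Lehrb\"ack, Mohanta and V\"ah\"akangas
\cite{LMV}, which is built from averages and partitions of unity and is used for
$p>1$ and $s<1$. See \cite[Section 1.6]{D} for the difficulty with linear
potentials when $s=1$. It is the use of infima that allows us to treat all $p>0$
and $s\le1$ without a maximal theorem.
\medskip

Section \ref{sec:prelim} contains the definitions and two simple lemmas.
Theorem \ref{thm:approx} is proved in Section \ref{sec:approx}, which is not used
afterwards. Section \ref{sec:cap} gives the capacitary estimate, and Section
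\ref{sec:qc} the proof of Theorem \ref{thm:main}. In Section \ref{sec:leb}, we
note that the same proof yields ordinary Lebesgue points.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic assumptions}
Let $(X,d)$ be a metric space and $\mu$ a Borel regular outer measure such that
$0<\mu(2B)\le c_d\,\mu(B)<\infty$ for every open ball $B=B(x,r)$, where
$tB=B(x,tr)$. A barred integral is an integral average. Constants $C$ depend
only on $c_d,s,p,q$ and, in Section \ref{sec:approx}, on $\gamma$.

We use the \emph{$5r$-covering lemma} \cite[Theorem 1.2]{Hei}: every family of
balls with uniformly bounded radii has a pairwise disjoint subfamily $\{B_j\}$
such that the balls $5B_j$ cover the union of the original family. In our
setting the subfamily is countable, because balls have positive and finite
measure.

\subsection{Function spaces}
By a \emph{sequence} we mean a family $g=(g_k)_{k\in\Z}$ of measurable functions
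$g_k\colon X\to[0,\infty]$, defined at every point. Operations and inequalities
are understood termwise. We write
\[
\|g\|=
\begin{cases}
\big\|(\|g_k\|_{L^p})_k\big\|_{l^q},&\text{if }\cF=N^s_{p,q},\\[2pt]
\big\|\,\|(g_k)_k\|_{l^q}\big\|_{L^p},&\text{if }\cF=M^s_{p,q}.
\end{cases}
\]
Let $u\colon X\to[-\infty,\infty]$ be measurable and finite almost everywhere. A
sequence $g$ is a \emph{fractional $s$-gradient} of $u$ if, for all $x,y$ outside
a fixed null set and all $k\in\Z$,
\[
|u(x)-u(y)|\le d(x,y)^s(g_k(x)+g_k(y))
\quad\text{when }2^{-k-1}\le d(x,y)<2^{-k}.
\]
Let $\|u\|_{\dot\cF}$ be the infimum of $\|g\|$ over such $g$, and let
$\|u\|_\cF=\|u\|_{L^p}+\|u\|_{\dot\cF}$. The spaces $\dot\cF(X)$ and $\cF(X)$ are
defined by the finiteness of these quantities. In case (B), every $g_k$ may be
replaced by $\sup_kg_k$, which gives the usual norm of $M^{s,p}$.

The \emph{capacity} of $E\subset X$ is
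\[
C_\cF(E)=\inf\big\{\|v\|_\cF^p: v\ge1\text{ on a neighbourhood of }E\big\}.
\]
It is monotone, and $\mu(E)\le C_\cF(E)$. A function is
\emph{$\cF$-quasicontinuous} if there are sets $U$ of arbitrarily small capacity
such that its restriction to $X\setminus U$ is continuous.

\subsection{Inequalities}
The quasinorm $\|\cdot\|$ is monotone and invariant under shifts of the index,
and $\|g_k\|_{L^p}\le\|g\|$ for every $k$. With $\tau=\min\{1,p,q\}$, any
sequences $g^1,g^2,\dots$ satisfy
\begin{equation}\label{eq:triangle}
\Big\|\sum_ng^n\Big\|^\tau\le\sum_n\|g^n\|^\tau.
\end{equation}
This follows from $(\sum_ng^n)^\tau\le\sum_n(g^n)^\tau$ and Minkowski's
inequality with the exponents $p/\tau$ and $q/\tau$.

We use the standard device of passing to a slowly varying majorant; similar
expressions appear in \cite[Section 7]{HKT}. Put
\[
\theta_j=2^{js}\min\{1,2^{-j}\},\qquad
\tilde g_k=\sup_{l\in\Z}\theta_{k-l}\,g_l.
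\]

\begin{lemma}\label{lem:reg}
{\rm(a)} For every sequence $g$, we have $g\le\tilde g$ and
$\|\tilde g\|\le C\|g\|$, and $2^{k(1-s)}\tilde g_k$ is nondecreasing in $k$.

{\rm(b)} If $u\in\dot\cF(X)$ is real-valued, then there is a sequence $g$ such
that $\|g\|<\infty$, $g_k\le2^{1-s}g_{k+1}$ and
\begin{equation}\label{eq:grad}
|u(x)-u(y)|\le2^{-ks}(g_k(x)+g_k(y))
\end{equation}
for all $k\in\Z$ and all $x,y\in X$ with $d(x,y)<2^{-k+2}$.
\end{lemma}

\begin{proof}
(a) The first claim holds as $\theta_0=1$. The norm bound follows from
$\theta_j\le1$ in case (B), and from \eqref{eq:triangle} and
$\sum_j\theta_j^\tau<\infty$ in case (A). Finally,
$2^{k(1-s)}\theta_{k-l}=2^{-ls}\min\{2^k,2^l\}$ is nondecreasing in $k$.

(b) Take a fractional $s$-gradient $h$ of $u$ with $\|h\|<\infty$, redefine every
$h_k$ to be $\infty$ on the exceptional null set, and let $g=4\tilde h$. If
$0<d(x,y)<2^{-k+2}$, then $2^{-l-1}\le d(x,y)<2^{-l}$ for some $l\ge k-2$. Since
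$2^{-ls}\le4\cdot2^{-ks}\theta_{k-l}$, we have $d(x,y)^sh_l\le2^{-ks}g_k$, which
gives \eqref{eq:grad}. The other claims follow from (a).
\end{proof}

Our theorems are unaffected by changing $u$ on a null set, so in proving them we
assume that $u$ is real-valued.

\subsection{$\gamma$-median}
Only one property of medians is needed.

\begin{lemma}\label{lem:median}
If $B$ is a ball, $c\in\R$ and $0<\gamma\le1/2$, then
\[
|m_u^\gamma(B)-c|\le\Big(\gamma^{-1}\avg{B}|u-c|^p\,d\mu\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $t$ exceed the right-hand side. By Chebyshev's inequality, the subset of $B$
where $|u-c|\ge t$ has measure less than $\gamma\mu(B)$. Thus
$\mu(B\cap\{u>c+t\})<\gamma\mu(B)$ and
$\mu(B\cap\{u>c-t\})>(1-\gamma)\mu(B)\ge\gamma\mu(B)$. Hence
$c-t\le m_u^\gamma(B)\le c+t$.
\end{proof}

\section{Approximation by discrete median convolutions}\label{sec:approx}

Let $\{B_j\}$ be a countable cover of $X$ by balls of radius $r$ with
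$\sum_j\chi_{2B_j}\le C$. Let $\varphi_j\colon X\to[0,1]$ be $C/r$-Lipschitz
functions such that $\varphi_j=0$ outside $2B_j$ and $\sum_j\varphi_j=1$. The
corresponding \emph{discrete $\gamma$-median convolution} is
$u_r^\gamma=\sum_jm_u^\gamma(B_j)\varphi_j$.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Take $g$ from Lemma \ref{lem:reg}(b), let $r=2^{-i}$ with $i\ge0$, and write
\[
m_j=m_u^\gamma(B_j),\qquad
v=u-u_r^\gamma=\sum_j(u-m_j)\varphi_j,\qquad
R=\sum_j|u-m_j|\chi_{2B_j}.
\]
For $x\in2B_j$, Lemma \ref{lem:median} with $c=u(x)$ and \eqref{eq:grad} give
\[
|u(x)-m_j|^p\le C2^{-isp}\Big(g_i(x)^p+\avg{B_j}g_i^p\,d\mu\Big).
\]
Integrate over $2B_j$ and sum over $j$. By doubling and bounded overlap,
\begin{equation}\label{eq:R}
\|R\|_{L^p}\le C2^{-is}\|g_i\|_{L^p}.
\end{equation}

The $j$th term of $v(x)-v(y)$ vanishes unless $x$ or $y$ lies in $2B_j$. If
$x\in2B_j$, we write it as
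\[
(u(x)-u(y))\varphi_j(y)+(u(x)-m_j)(\varphi_j(x)-\varphi_j(y)),
\]
and otherwise we exchange the roles of $x$ and $y$. Summing over $j$, we get
\[
|v(x)-v(y)|\le2|u(x)-u(y)|+C2^id(x,y)(R(x)+R(y)).
\]
Use this bound when $d(x,y)<2^{-i}$, and $|v|\le R$ otherwise. It follows that
\[
\big(C\chi_{\{k\ge i\}}\,g_k+C\theta_{k-i}2^{is}R\big)_{k\in\Z}
\]
is a fractional $s$-gradient of $v$. Since $\theta\in l^q$ and $|v|\le R$,
\eqref{eq:R} yields
\[
\|v\|_\cF\le C\big\|(\chi_{\{k\ge i\}}\,g_k)_k\big\|.
\]
As $p,q<\infty$, this tends to zero by dominated convergence.
\end{proof}

\section{Capacity}\label{sec:cap}

For a sequence $h$ and $x\in X$, define
\[
Sh(x)=\sum_{k\ge0}2^{-ks}\inf_{B(x,2^{-k})}h_k,\qquad
Th(x)=\sup_{k\ge0}2^{-ks}\Big(\avg{B(x,2^{-k})}h_k^p\,d\mu\Big)^{1/p}.
\]
All infima are pointwise infima. The next lemma is the key step.

\begin{lemma}\label{lem:S}
If $\|h\|<\infty$, then $C_\cF(\{Sh\ge1\})\le C\|h\|^p$.
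\end{lemma}

\begin{proof}
Replacing $h$ by $\tilde h$, we may assume that $2^{k(1-s)}h_k$ is nondecreasing
in $k$. For $r>0$, let $k\in\Z$ satisfy $2^{-k-1}\le r<2^{-k}$, and put
\[
\Psi(x,r)=2^{k(1-s)}\inf_{B(x,r)}h_k.
\]
If $d(x,y)\le\delta$, then $B(y,r)\subset B(x,r+\delta)$, and the index belonging
to $r+\delta$ is at most $k$. Therefore $\Psi(x,r+\delta)\le\Psi(y,r)$. In
particular, $\Psi(x,\cdot)$ is nonincreasing, and the function
\[
w(x)=\int_0^1\Psi(x,r)\,dr
\]
is well defined and satisfies
\begin{equation}\label{eq:shift}
w(y)\ge\int_\delta^{1+\delta}\Psi(x,r)\,dr\qquad\text{whenever }d(x,y)\le\delta.
\end{equation}
Letting $\delta\to0$, we see by monotone convergence that $w$ is lower
semicontinuous. Splitting $(0,1)$ into dyadic intervals shows that $w\ge Sh/2$.

Let $H_k=\sum_{j\ge0}2^{-js}h_{k+j}$, so that $\|H\|\le C\|h\|$ by
\eqref{eq:triangle}. Estimating each infimum by the value at the centre, we have
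\begin{equation}\label{eq:H}
\int_0^{2^{-k}}\Psi(x,r)\,dr\le\frac12\sum_{l\ge k}2^{-ls}h_l(x)
=2^{-ks-1}H_k(x),\qquad k\in\Z.
\end{equation}
Thus $w\le H_0\in L^p$. If $2^{-k-1}\le d(x,y)<2^{-k}$, then \eqref{eq:shift} and
\eqref{eq:H} give
\[
w(x)\le w(y)+\int_0^{d(x,y)}\Psi(x,r)\,dr\le w(y)+d(x,y)^sH_k(x).
\]
By symmetry, $H$ is a fractional $s$-gradient of $w$, and so
$\|w\|_\cF\le C\|h\|$. The open set $\{3w>1\}$ contains $\{Sh\ge1\}$, and testing
the capacity with $3w$ completes the proof.
\end{proof}

The estimate for $T$ reduces to that for $S$ by the covering argument familiar
from Hausdorff measure estimates for Sobolev functions, see \cite{EG}. The
exponent $q$ drops out in the Triebel--Lizorkin case, in line with the known
independence of such capacities of $q$, see \cite{AH}, \cite{LMV}.

\begin{theorem}\label{thm:weak}
If $\|h\|<\infty$ and $\lambda>0$, then
\[
C_\cF(\{Sh+Th>\lambda\})\le C\lambda^{-p}\|h\|^p.
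\]
\end{theorem}

\begin{proof}
By homogeneity, let $\lambda=2$. It suffices to find a sequence $f$ such that
$\|f\|\le C\|h\|$ and $Sf\ge1$ on $\{Th>1\}$. Indeed, the set in question is then
contained in $\{S(h+f)\ge1\}$, and Lemma \ref{lem:S} applies.

By the definition of $T$ and the $5r$-covering lemma, there are disjoint balls
$B_j$, of radii $2^{-k_j}\le1$, such that the balls $5B_j$ cover $\{Th>1\}$ and
\[
2^{k_jsp}\mu(B_j)\le\int_{B_j}h_{k_j}^p\,d\mu.
\]
Put
\[
V_k=\bigcup_{j:\,k_j=k}B_j,\qquad U_k=\bigcup_{j:\,k_j=k}6B_j,\qquad
f_k=2^{ks}\chi_{U_k}.
\]
If $x\in5B_j$, then $B(x,2^{-k_j})\subset U_{k_j}$, and hence $Sf(x)\ge1$. By
doubling,
\[
\|f_k\|_{L^p}^p\le C\int_{V_k}h_k^p\,d\mu.
\]
This proves $\|f\|\le C\|h\|$ when $\cF=N^s_{p,q}$.

Let $\cF=M^s_{p,q}$. Since $f_k(x)\in\{0,2^{ks}\}$, summing a geometric series
gives $\|(f_k(x))_k\|_{l^q}\le C\sup_kf_k(x)$. As the sets $V_k$ are disjoint,
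\[
\|f\|^p\le C\sum_k\|f_k\|_{L^p}^p\le C\sum_k\int_{V_k}h_k^p\,d\mu
\le C\int_X\sup_kh_k^p\,d\mu\le C\|h\|^p.\qedhere
\]
\end{proof}

\section{Quasicontinuity and generalized Lebesgue points}\label{sec:qc}

We first turn the bound of Theorem \ref{thm:weak} into uniform convergence. The
majorant used for this is the one from de la Vall\'ee Poussin's criterion for
uniform integrability.

\begin{lemma}\label{lem:uniform}
Let $\|g\|<\infty$ and, for $k\ge0$, put
\[
a_k(x)=\sum_{l\ge k}2^{-ls}\Big(1+\inf_{B(x,2^{-l})}g_l\Big),\qquad
b_k(x)=2^{-ks}\Big(\avg{B(x,2^{-k})}g_k^p\,d\mu\Big)^{1/p}.
\]
There are sets $X_1,X_2,\ldots\subset X$ with $C_\cF(X\setminus X_m)\to0$ such
that $a_k+b_k\to0$ uniformly on each $X_m$.
\end{lemma}

\begin{proof}
By dominated convergence, $\|(g-\lambda)_+\|\to0$ as $\lambda\to\infty$. This is
true also in case (B), because $\sup_k(g_k-\lambda)_+=(\sup_kg_k-\lambda)_+$.
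Choose $\lambda_n>0$ with $\|(g-\lambda_n)_+\|\le2^{-n}$, and let
\[
h=\sum_{n\ge1}n\,(g-\lambda_n)_+,\qquad X_m=\{Sh+Th\le m\}.
\]
Then $\|h\|<\infty$ by \eqref{eq:triangle}, and $C_\cF(X\setminus X_m)\to0$ by
Theorem \ref{thm:weak}. For every $n$, we have $g\le\lambda_n+h/n$ at every
point, and hence
\[
a_k+b_k\le C(1+\lambda_n)2^{-ks}+Cm/n\qquad\text{on }X_m.
\]
Let first $k\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $g$ from Lemma \ref{lem:reg}(b) and $a_k,b_k,X_m$ from Lemma
\ref{lem:uniform}. The set $E=X\setminus\bigcup_mX_m$ has capacity zero by
monotonicity, and so $\mu(E)=0$. Put $u^*=0$ on $E$.

For each $x\notin E$ and $k\ge0$, choose $x_k\in B(x,2^{-k})$ with
$g_k(x_k)\le1+\inf_{B(x,2^{-k})}g_k$. By \eqref{eq:grad} and
$g_l\le2^{1-s}g_{l+1}$,
\[
\sum_{l\ge k}|u(x_l)-u(x_{l+1})|
\le\sum_{l\ge k}\big(2^{-ls}g_l(x_l)+2\cdot2^{-(l+1)s}g_{l+1}(x_{l+1})\big)
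\le3a_k(x).
\]
Thus $u(x_k)$ converges to a real number $u^*(x)$, and
$|u(x_k)-u^*(x)|\le3a_k(x)$. Applying \eqref{eq:grad} to $y$ and $x_k$, we obtain
\begin{equation}\label{eq:key}
|u(y)-u^*(x)|\le2^{-ks}g_k(y)+4a_k(x)\qquad\text{for all }y\in B(x,2^{-k+1}).
\end{equation}
Each of the three claims follows from this inequality.
\smallskip

\emph{Convergence of medians.} If $x\notin E$ and
$2^{-k-1}\le r<2^{-k}\le1$, then by doubling and \eqref{eq:key},
\[
\avg{B(x,r)}|u-u^*(x)|^p\,d\mu\le C\big(a_k(x)+b_k(x)\big)^p.
\]
This proves \eqref{eq:Lp}. By Lemma \ref{lem:median},
$m_u^\gamma(B(x,r))\to u^*(x)$ for all $0<\gamma\le1/2$.
\smallskip

\emph{The function $u^*$ represents $u$.} Since
$\sum_{k\ge0}2^{-ksp}\|g_k\|_{L^p}^p<\infty$, we have $2^{-ks}g_k\to0$ almost
everywhere. Taking $y=x$ in \eqref{eq:key} and letting $k\to\infty$ gives
$u^*=u$ almost everywhere.
\smallskip

\emph{Quasicontinuity.} Let $x,z\notin E$ with $d(x,z)<2^{-k}$, and take $y=z_k$
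in \eqref{eq:key}. As $2^{-ks}g_k(z_k)\le a_k(z)$ and
$|u(z_k)-u^*(z)|\le3a_k(z)$, we get
\begin{equation}\label{eq:cont}
|u^*(z)-u^*(x)|\le4a_k(z)+4a_k(x).
\end{equation}
Hence the restriction of $u^*$ to each $X_m$ is uniformly continuous. Since
$C_\cF(X\setminus X_m)\to0$, the proof is complete.
\end{proof}

\begin{remark}
Doubling entered this proof only in the treatment of $T$ and $b_k$ and in the
convergence of medians. The existence of a quasicontinuous representative uses
only $S$ and $a_k$, and so it holds whenever balls have positive and finite
measure.
\end{remark}

\section{Lebesgue points}\label{sec:leb}

We close with a by-product. Let $Q=\log_2c_d$. The following result is
\cite[Theorem 8.1]{HKT}, except that the condition $q>Q/(Q+s)$, imposed there for
Triebel--Lizorkin spaces, is not needed.

\begin{theorem}
In case {\rm(A)} or {\rm(B)}, let $p>Q/(Q+s)$ and $u\in\dot\cF(X)$. Then, for all
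$x$ outside a set of $\cF$-capacity zero,
\[
\lim_{r\to0}\avg{B(x,r)}|u-u^*(x)|\,d\mu=0,
\]
where $u^*$ is an $\cF$-quasicontinuous representative of $u$.
\end{theorem}

\begin{proof}
For $p\ge1$, this follows from \eqref{eq:Lp}. Let $p<1$ and fix
$0<\delta<s-Q(1-p)/p$. Replacing $g_k$ by $\sum_{j\ge0}2^{-j\delta}g_{k+j}$
preserves the properties in Lemma \ref{lem:reg}(b) and ensures that
$g_{l+1}\le2^\delta g_l$ for all $l$. Run the proof of Theorem \ref{thm:main}
with this sequence.

Fix $x\notin E$ and $k\ge1$, and let $A^p$ be the average of $g_{k-1}^p$ over
$B(x,2^{-k+1})$. Let $z\in B(x,2^{-k})$ with $g_{k-1}(z)<\infty$, and let
$l\ge k$. Then $B(z,2^{-l})\subset B(x,2^{-k+1})$ and
$\mu(B(x,2^{-k+1}))\le C2^{(l-k)Q}\mu(B(z,2^{-l}))$. Hence
\[
\begin{split}
\inf_{B(z,2^{-l})}g_l
&\le C2^{(l-k)\delta}\min\big\{g_{k-1}(z),\,2^{(l-k)Q/p}A\big\}\\
&\le C2^{(l-k)(\delta+Q(1-p)/p)}g_{k-1}(z)^pA^{1-p}.
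\end{split}
\]
Summing over $l$ gives $a_k(z)\le C2^{-ks}(1+g_{k-1}(z)^pA^{1-p})$. Inserting
this in \eqref{eq:cont} and averaging over $z$, we obtain
\[
\avg{B(x,2^{-k})}|u-u^*(x)|\,d\mu\le C\big(a_k(x)+b_{k-1}(x)\big)\to0.
\]
Doubling extends this to all radii.
\end{proof}

\end{document}
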